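\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\Orb}{\mathcal{O}}
\newcommand{\HS}[1]{\underline{\mathrm{HS}}_{#1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthms}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the algebraicity of the Hilbert stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

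\begin{document}
\begin{abstract}
Hall and Rydh proved that the Hilbert stack of a possibly non-separated algebraic stack $X$ is algebraic. We give a short proof of their theorem in its full generality. The main point is that every formal family factors through a proper stack that is quasi-finite over $X$, to which the usual existence theorem applies.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a morphism of algebraic stacks $\pi\colon X\to S$. An object of its \textbf{Hilbert stack} $\HS{X/S}$ over an $S$-scheme $T$ is an algebraic stack $Z$, proper, flat and finitely presented over $T$, together with a representable quasi-finite $T$-morphism $Z\to X\times_S T$. We give a new proof of the following result of Hall and Rydh \cite[Thm.~2]{HR14}.

\begin{mainthms}\label{thm:main}
Suppose that $\pi$ is locally of finite presentation, that its diagonal is quasi-compact and separated, and that its stabilizers are affine. Then $\HS{X/S}$ is algebraic, and the morphism $\HS{X/S}\to S$ is locally of finite presentation and has quasi-affine diagonal.
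\end{mainthms}

Like the original proof, ours uses Hall's form of Artin's criterion and his computation of the deformation theory \cite{Hal17}. These leave one problem, which takes up nearly all of \cite{HR14}: formal families must be shown to be effective. This is the part that we simplify.

\begin{mainthms}\label{thm:ex}
Let $(R,\fm)$ be a complete noetherian local ring, and put $S=\spec R$ and $S_n=\spec R/\fm^{n+1}$. Let $X$ be an algebraic stack of finite type over $S$ whose diagonal is quasi-finite and separated. Suppose given, for $n\geq 0$, proper algebraic $S_n$-stacks $Z_n$, representable quasi-finite $S$-morphisms $Z_n\to X$, and $X$-isomorphisms $Z_n\cong Z_{n+1}\times_S S_n$. Then there are a proper algebraic $S$-stack $Z$, a representable quasi-finite $S$-morphism $Z\to X$, and compatible $X$-isomorphisms $Z_n\cong Z\times_S S_n$.
\end{mainthms}

\subsection{Background}
For non-separated $X$, formal families of closed subschemes need not be effective, and the Hilbert functor is not representable \cite{LS08}. The use of quasi-finite maps goes back to Artin \cite[Appendix]{Art74}, who stated Theorem~\ref{thm:main} for algebraic spaces. For separated $X$ these maps are finite. Theorem~\ref{thm:ex} then follows from Grothendieck's existence theorem, and Theorem~\ref{thm:main} is due to Lieblich \cite{Lie06}.

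The only earlier proof of the general case that we know is that of \cite{HR14}. The extension in \cite{HR15} takes Theorem~\ref{thm:main} as an input, and \cite{Hal11} treats a complex-analytic analogue of Theorem~\ref{thm:ex}. Tannaka duality \cite{HR19} algebraizes formal maps out of a given proper stack, whereas here the source itself has to be constructed.

The proof in \cite{HR14} is a non-abelian d\'evissage. It develops finite colimits of quasi-finite morphisms and their behavior under completion (\S1), Stein factorizations of non-proper morphisms of formal schemes (\S2 and the appendices), and a left adjoint to pullback along a proper morphism (\S3). The stack $Z$ is then built by noetherian induction on $X$, with a coequalizer and two pushouts at each step (\S4).

\subsection{Outline}
We look only for \emph{some} proper $S$-stack $Y$, representable and quasi-finite over $X$, through which the $Z_n$ factor compatibly. The maps $Z_n\to Y$ are then finite, and the separated existence theorem produces $Z$. There are three steps.
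\begin{enumerate}
\item Let $Q\to X$ be a proper cover of the kind given by Chow's lemma. Then the system $(Z_n\times_X Q)$ comes from a projective $S$-scheme $W$, and the two projections from $(Z_n\times_X Q\times_X Q)$ come from morphisms $W\times_X Q\rightrightarrows W$.
\item The invariant functions on $W$ form a quasi-coherent $\Orb_X$-algebra. The image $Y$ of $W$ in its spectrum is open, quasi-finite over $X$, and proper over $S$.
\item If $Q$ is chosen with enough non-reduced components, then invariant functions on $W$ determine functions on the $Z_n$. This gives the maps $Z_n\to Y$.
\end{enumerate}
No universal property of $Y$ is needed, and its completion is never computed. This is why the theories of colimits and of formal Stein factorizations, and the induction on $X$, can all be omitted. We prepare step (3) in \S\ref{sec:descent} and step (2) in \S\ref{sec:quot}. Theorem~\ref{thm:ex} is proved in \S\ref{sec:ex} and Theorem~\ref{thm:main} in \S\ref{sec:alg}.

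No result of \cite{HR14} is assumed, but several ideas come from there. Step (1), and the idea of then passing to a quotient, appear in \cite[\S4]{HR14}. Step (2) combines the \'etale-local splitting of \cite[Prop.~2.5]{HR14} with the use of invariants as in \cite[Lem.~17]{Kol12}; the description of a Stein factorization as an open image is noted in \cite[Rem.~2.2]{HR14}. Our \S\ref{sec:alg} follows \cite{HR14,HR15}. What is new is step (3) and the resulting reduction to the separated case. The principle behind it, that infinitesimal thickenings repair descent along proper maps, is familiar from pro-cdh descent; see for example \cite{Mor16}.

\subsection{Notation and standard results}
We write $\Orb(V)=\Gamma(V,\Orb_V)$. Given $V\to X$ and $\spec A\to X$, we write $V_A=V\times_X\spec A$. Stacks representable over $X$ form an ordinary category up to equivalence, and equalities of $X$-morphisms are meant in that category.

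A representable, quasi-finite and separated morphism is quasi-affine, hence schematic, and it is finite if it is proper \cite[Thm.~A.2, Cor.~A.2.1]{LMB}. In particular, if $X$ has quasi-finite and separated diagonal, then every morphism from a scheme to $X$ is schematic. If $Z\to S$ is separated and $X\to S$ has separated diagonal, then every $S$-morphism $Z\to X$ is separated.

Theorem~\ref{thm:ex} will be deduced from the following four results, all of which also underlie the proof in \cite{HR14}.
\begin{itemize}
\item[(F)] \emph{Formal functions} \cite[III.3.2.1, III.4.1.7]{EGA}. Let $V$ be a proper scheme over a noetherian ring $A$, and let $J\subseteq A$ be an ideal. Then $\Orb(V)$ is a finite $A$-module, the kernels of the maps $\Orb(V)\to\Orb(V\otimes_A A/J^n)$ define its $J$-adic topology, and its completion is $\varprojlim_n\Orb(V\otimes_A A/J^n)$.
\item[(E)] \emph{Existence in the separated case.} Let $S$ and $S_n$ be as in Theorem~\ref{thm:ex}. If $Y$ is a proper algebraic $S$-stack, then finite morphisms to $Y$ are equivalent to compatible systems of finite morphisms to the $Y\times_S S_n$ \cite[III.5.1.4]{EGA}, \cite[Thm.~1.4]{Ols05}. If $V$ is a proper $S$-scheme and $V'$ is a separated $S$-scheme of finite type, then $\Hom_S(V,V')=\varprojlim_n\Hom_S(V\times_S S_n,V')$ \cite[III.5.4.1]{EGA}.
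\item[(H)] \emph{Proper base change for sets} \cite[XII.5.1(i), XII.5.5]{SGA4}. Let $V$ be a proper scheme over a henselian local ring, and let $E\to V$ be an \'etale morphism of schemes. Then every section of $E$ over the closed fiber extends uniquely to $V$. Taking $E=V\amalg V$, the same holds for open and closed subsets.
\item[(C)] \emph{Finite covers} \cite[Thm.~B]{Ryd15}. A quasi-compact algebraic stack with quasi-finite and separated diagonal admits a finite surjection from a scheme that is flat over a dense open substack.
\end{itemize}

\section{Descent of functions}\label{sec:descent}
In this section we find proper covers along which functions descend, in a weak sense. Throughout, $S$ is a noetherian affine scheme, and $X$ is an algebraic stack of finite type over $S$ with quasi-finite and separated diagonal.

\begin{defn}
A \textbf{test scheme} over $X$ is a scheme $Q$ with a proper morphism $Q\to X$, such that $Q$ admits an \'etale $S$-morphism to a projective $S$-scheme.
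\end{defn}

The \'etale morphism need not be separated, and $Q\to X$ need not be surjective. A finite disjoint union of test schemes is a test scheme.

\begin{prop}\label{prop:descent}
Let $A$ be a noetherian ring and let $\spec A\to X$ be any morphism. There are a test scheme $Q$ and an open and closed subscheme $P\subseteq Q$, with $P\to X$ surjective, such that:
\begin{enumerate}
\item the map $A\to\Orb(P_A)$ is injective;
\item if the two pullbacks of $f\in\Orb(Q_A)$ to $(Q\times_X Q)_A$ agree, then $f|_{P_A}\in A$.
\end{enumerate}
\end{prop}

The following standard example shows the role of the extra components of $Q$.

\begin{ex}
Let $k$ be a field, $A=k[t^3,t^5]$, $X=\spec A$ and $P=\spec k[t]$. The function $t^7$ is not in $A$, although on $P\times_X P$ we have
\[
t^7\otimes 1=t^2\otimes t^5=t^5\otimes t^2=1\otimes t^7.
\]
So $Q=P$ fails, but $Q=P\amalg\spec(A/t^8k[t])$ works.
\end{ex}

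We need two lemmas. The first is Chow's lemma for non-separated stacks; compare \cite[Cor.~5.7.13]{RG71} and \cite[\S8]{Ryd15}. We include the usual construction.

\begin{lem}\label{lem:chow}
\leavevmode
\begin{enumerate}
\item There is a test scheme $Q$ such that $Q\to X$ is surjective, and flat over a dense open substack of $X$.
\item For every artinian local ring $B$ and every morphism $\spec B\to X$, there is a test scheme $Q$ such that $Q_B$ is faithfully flat over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $V\to X$ be a finite cover as in (C). Cover the noetherian scheme $V$ by dense affine open subschemes $V_1,\dots,V_r$, and choose open immersions of the $V_i$ into projective $S$-schemes $\bar{V}_i$. Put $U=\bigcap_i V_i$ and $\Pi=\bar{V}_1\times_S\dots\times_S\bar{V}_r$. Let $Q$ and $\bar{Q}$ be the schematic closures of $U$ in $V\times_S\Pi$ and in $\Pi$, respectively. Then $Q\to V$ is proper, surjective, and an isomorphism over $U$.

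The part of $Q$ over $V_i$ is the schematic closure of $U$ in the closed subscheme $V_i\times_{\bar{V}_i}\Pi$ of $V_i\times_S\Pi$. Since $V_i\times_{\bar{V}_i}\Pi$ is also an open subscheme of $\Pi$, the map $Q\to\bar{Q}$ is a local isomorphism. So $Q$ is a test scheme. The image of $V\setminus U$ under the finite map $V\to X$ is closed and nowhere dense, so $Q\to X$ is flat over a dense open substack.

For (2), apply (1) to the schematic image $X'\subseteq X$ of $\spec B$. The resulting $Q$ is also a test scheme over $X$. The image point is dense in $X'$, so $\spec B$ factors through every dense open substack of $X'$. Hence $Q_B=Q\times_{X'}\spec B$ is faithfully flat over $B$.
\end{proof}

\begin{lem}\label{lem:zero}
Let $N$ be a finite module over a noetherian ring $A$. Let $\{N_\lambda\}$ be a non-empty family of submodules, closed under pairwise intersection. If $\bigcap_\lambda(N_\lambda)_\fp=0$ for every prime $\fp$, then some $N_\lambda$ is zero.
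\end{lem}
\begin{proof}
Choose $N_\lambda$ with minimal support. If $N_\lambda\neq0$, let $\fp$ be a generic point of its support. Then $(N_\lambda)_\fp$ has finite length, so there is an $N_\mu\subseteq N_\lambda$ with $(N_\mu)_\fp=0$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
For a prime $\fp$ of $A$ and $n\geq1$, put $B_{\fp,n}=A_\fp/\fp^nA_\fp$.

For a test scheme $P$, let $K_P$ be the kernel of $A\to\Orb(P_A)$. Then $K_{P\amalg P'}=K_P\cap K_{P'}$. If $P$ becomes faithfully flat over $B_{\fp,n}$, then $(K_P)_\fp\subseteq\fp^nA_\fp$. By Lemma~\ref{lem:chow}(2) and Krull's intersection theorem, $\bigcap_P(K_P)_\fp=0$. Lemma~\ref{lem:zero} now gives a $P$ satisfying (1). After adding the test scheme of Lemma~\ref{lem:chow}(1), we may assume that $P\to X$ is surjective. Fix this $P$, and consider the finite $A$-module $M=\Orb(P_A)\supseteq A$.

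For a second test scheme $P'$, put
\[
M_{P'}=\{f\in M : \mathrm{pr}_1^*f=\mathrm{pr}_2^*f'\text{ on }(P\times_X P')_A\text{ for some }f'\in\Orb(P'_A)\}.
\]
This is a submodule containing $A$, and $M_{P'\amalg P''}=M_{P'}\cap M_{P''}$. It is enough to find a $P'$ with $M_{P'}=A$, for then $Q=P\amalg P'$ satisfies (2).

Fix $\fp$ and $n$, write $B=B_{\fp,n}$, and let $L_n$ be the kernel of $M_\fp\to\Orb(P_B)$. Choose $P'$ with $P'_B$ faithfully flat over $B$, and let $\spec C\subseteq P'_B$ be a non-empty affine open subscheme. Then $B\to C$ is faithfully flat, and $\Orb(P_C)=\Orb(P_B)\otimes_B C$. If $f\in M_{P'}$, then its pullback to $P_C$ comes from $C$. So the class of $f$ in $\coker(B\to\Orb(P_B))$ vanishes after tensoring with $C$, and is therefore zero. As $A_\fp\to B$ is surjective, this shows that $(M_{P'})_\fp\subseteq A_\fp+L_n$.

By (F), the $L_n$ define the $\fp$-adic topology on $M_\fp$, and by Krull's theorem every submodule is closed in this topology. Hence
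\[
\bigcap_{P'}(M_{P'})_\fp\subseteq\bigcap_n(A_\fp+L_n)=A_\fp.
\]
Lemma~\ref{lem:zero}, applied to the submodules $M_{P'}/A$ of $M/A$, gives the required $P'$.
\end{proof}

\section{Quasi-finite quotients}\label{sec:quot}
In this section we give the construction that will produce $Y$. It involves no formal geometry.

\begin{prop}\label{prop:quot}
Let $X$ be a noetherian algebraic stack and let $\bar{W}\to X$ be proper and schematic. Let $W\subseteq\bar{W}$ be an open substack such that $W\to X$ has proper fibers. Let $d_1,d_2\colon W'\to W$ be proper schematic $X$-morphisms. Then there are a quasi-finite and quasi-affine morphism $Y\to X$ and a proper surjective $X$-morphism $\rho\colon W\to Y$ with $\rho d_1=\rho d_2$.
\end{prop}
\begin{proof}
Let $g\colon W\to X$ and $g'\colon W'\to X$ be the structure maps, and put
\[
\mathcal{A}=\ker\bigl(d_1^*-d_2^*\colon g_*\Orb_W\to g'_*\Orb_{W'}\bigr),\qquad \bar{Y}=\spec_X\mathcal{A}.
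\]
The natural map $\rho\colon W\to\bar{Y}$ satisfies $\rho d_1=\rho d_2$. We claim that its image $Y$ is open, that $W\to Y$ is proper, and that $Y\to X$ is locally quasi-finite. Since $W$, and hence $Y$, is quasi-compact, this will prove the proposition.

The construction commutes with flat base change, so we may assume that $X$ is an affine scheme. Fix $x\in X$. We first show that, after replacing $X$ by an affine \'etale neighborhood of $x$, there is an open and closed subscheme $W^1\subseteq\bar{W}$ with
\begin{equation}\label{eq:split}
W_x\subseteq W^1\subseteq W\qquad\text{and}\qquad d_1^{-1}(W^1)=d_2^{-1}(W^1).
\end{equation}
By passage to the limit \cite[IV.8.3]{EGA}, it suffices to find $W^1$ over the henselization of $\Orb_{X,x}$. The fiber $W_x$ is proper, so it is open and closed in $\bar{W}_x$. By (H), it is the closed fiber of an open and closed $W^1\subseteq\bar{W}$. The closed subsets $W^1\setminus W$ and $d_i^{-1}(W^1)\setminus d_j^{-1}(W^1)$ are proper over the local base and miss the closed fiber. So they are empty, which gives \eqref{eq:split}.

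By \eqref{eq:split}, the idempotent $e\in\Orb(W)$ with support $W^1$ is a section of $\mathcal{A}$. Thus $Y^1=\spec_X(e\mathcal{A})$ is open and closed in $\bar{Y}$, and $\rho^{-1}(Y^1)=W^1$. Now $\Orb(Y^1)$ is a subalgebra of $\Orb(W^1)$, and $W^1$ is proper over $X$. Therefore $Y^1$ is finite over $X$, and $W^1\to Y^1$ is proper and dominant, hence surjective.

Return to the original affine scheme $X$ and let $x$ vary. The maps $Y^1\to\bar{Y}$ are \'etale, and the union of their images is exactly $Y$. So $Y$ is open and the $Y^1$ form an \'etale cover of it. The other two claims may be checked on this cover, where we have just proved them.
\end{proof}

\section{The existence theorem}\label{sec:ex}
In this section we prove Theorem~\ref{thm:ex}, whose notation we keep. For an $S$-stack $V$ we write $V_n=V\times_S S_n$. We begin by algebraizing the pullback of the system $(Z_n)$ to a test scheme, as in \cite[\S4]{HR14}.

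\begin{lem}\label{lem:cover}
Let $Q$ be a test scheme with $Q\to X$ surjective.
\begin{enumerate}
\item There are a proper $S$-scheme $W$, a quasi-finite separated morphism $t\colon W\to Q$, and compatible $Q$-isomorphisms $W_n\cong Z_n\times_X Q$.
\item Put $W'=W\times_X Q$. There are proper $X$-morphisms $d_1,d_2\colon W'\to W$ which induce the two projections $Z_n\times_X Q\times_X Q\rightrightarrows Z_n\times_X Q$ for all $n$.
\item The morphism $W\to X$ has proper fibers.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose an \'etale map $Q\to\bar{Q}$ with $\bar{Q}$ projective over $S$. The scheme $Z_n\times_X Q$ is proper over $S_n$ and quasi-finite over $\bar{Q}_n$, so it is finite over $\bar{Q}_n$. By (E), these schemes are the reductions of a finite $\bar{Q}$-scheme $W$. By (H), applied to $W\times_{\bar{Q}}Q\to W$, the projection $W_0\to Q$ extends to a $\bar{Q}$-morphism $t\colon W\to Q$. Since $Q\to\bar{Q}$ is \'etale, $t$ agrees with the projection on every $W_n$. It is quasi-finite and separated because $W\to\bar{Q}$ is finite.

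For (2), let $d_1$ be the first projection. It is proper, so $W'$ is a proper $S$-scheme. Regard $W'$ as a $Q$-scheme through the second projection. The maps $(z,q_1,q_2)\mapsto(z,q_2)$ are compatible $Q$-morphisms $W'_n\to W$, that is, sections of $W'\times_Q W\to W'$ over the $W'_n$. The scheme $W'\times_Q W$ is separated and of finite type over $S$. By (E), these sections come from a section over $W'$, which is a $Q$-morphism $d_2\colon W'\to W$. It is proper because $W'$ and $W$ are proper over $S$.

For (3), the base change of $W\to X$ along the surjection $Q\to X$ is $t\circ d_2\colon W'\to Q$. This has proper fibers, since $d_2$ is proper and $t$ is quasi-finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We choose a test scheme, use it to construct $Y$, and then map the $Z_n$ to $Y$.

\medskip\noindent\textbf{The choice of test scheme.}
Let $U\to X$ be a smooth surjection from an affine scheme. The schemes $Z_n\times_X U$ all have the same underlying space. Choose a finite affine open cover of $Z_0\times_X U$, and let $T_n$ be the disjoint union of the corresponding open subschemes of $Z_n\times_X U$. Then $T_n$ is affine and $T_n\to Z_n$ is smooth and surjective. The diagonal of $Z_n$ is proper and quasi-finite, hence finite, so $T'_n=T_n\times_{Z_n}T_n$ is affine too. Put
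\[
A=\varprojlim_n\Orb(T_n),\qquad A'=\varprojlim_n\Orb(T'_n).
\]
These rings are noetherian and $\fm$-adically complete, and their quotients by $\fm^{n+1}$ are $\Orb(T_n)$ and $\Orb(T'_n)$ \cite[$0_{\mathrm{I}}$.7.2.7--8]{EGA}. As $U$ is affine, the maps $T_n\to U$ come from a map $\spec A\to U$. Using the first projections $T'_n\to T_n$, we obtain morphisms $\spec A'\to\spec A\to X$.

Let $P\subseteq Q$ be given by Proposition~\ref{prop:descent} for the ring $A\times A'$. The conclusions of that proposition then hold for both $A$ and $A'$.

\medskip\noindent\textbf{The proper stack $Y$.}
Apply Lemma~\ref{lem:cover} to $Q$. By Zariski's Main Theorem \cite[IV.18.12.13]{EGA}, $W$ is open in a finite $Q$-scheme $\bar{W}$, and $\bar{W}\to X$ is proper and schematic. Proposition~\ref{prop:quot} therefore gives a proper surjection $\rho\colon W\to Y$ with $\rho d_1=\rho d_2$. Here $Y$ is quasi-finite over $X$, and is open in a stack $\bar{Y}$ that is affine over $X$.

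We check that $Y$ is proper over $S$. It is of finite type, and its diagonal $\Delta_Y$ is separated and of finite type. Since $\Delta_Y\circ\rho=(\rho\times\rho)\circ\Delta_W$ is proper and $\rho$ is surjective, $\Delta_Y$ is universally closed. Thus $Y\to S$ is separated. It is universally closed because $W\to S$ is.

By restriction, $\rho$ gives compatible $X$-morphisms $\rho_n\colon Z_n\times_X Q\to Y$, whose two pullbacks to $Z_n\times_X Q\times_X Q$ agree.

\medskip\noindent\textbf{The maps $Z_n\to Y$.}
Write $\bar{Y}_A=\spec D$. For every proper $A$-scheme $V$ we have $\Orb(V)=\varprojlim_n\Orb(V_n)$ by (F), and so
\begin{equation}\label{eq:hom}
\varprojlim_n\Hom_X(V_n,\bar{Y})=\Hom_{A\text{-alg}}(D,\Orb(V)).
\end{equation}
The same formula holds when $V$ is a proper $A'$-scheme.

By \eqref{eq:hom}, the pullbacks of the $\rho_n$ to $T_n\times_X Q=(Q_A)_n$ define a homomorphism $D\to\Orb(Q_A)$. Again by \eqref{eq:hom}, the two induced homomorphisms $D\to\Orb((Q\times_X Q)_A)$ agree. By Proposition~\ref{prop:descent}, the composite $D\to\Orb(Q_A)\to\Orb(P_A)$ takes values in the subring $A$. We obtain compatible $X$-morphisms $\psi_n\colon T_n\to\bar{Y}$ such that $\psi_n$ and $\rho_n$ have the same pullback to $T_n\times_X P$.

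The two pullbacks of the system $(\psi_n)$ to $(T'_n)$ correspond to two homomorphisms $D\to A'$. On $T'_n\times_X P$, both pullbacks become the pullback of $\rho_n|_{Z_n\times_X P}$. So the two homomorphisms agree after composition with $A'\to\Orb(P_{A'})$. This map is injective, and hence they are equal. By smooth descent, the $\psi_n$ come from compatible $X$-morphisms $\varphi_n\colon Z_n\to\bar{Y}$. The map $T_n\times_X P\to Z_n$ is surjective and $\rho_n$ takes values in $Y$, so $\varphi_n$ factors through the open substack $Y$.

\medskip\noindent\textbf{Conclusion.}
The morphism $\varphi_n\colon Z_n\to Y_n$ is representable and quasi-finite, because $Z_n\to X$ is. It is proper, because $Z_n$ and $Y_n$ are proper over $S_n$. Hence it is finite. By (E), there is a finite morphism $Z\to Y$ whose reductions are the $\varphi_n$. Then $Z$ is proper over $S$, and $Z\to Y\to X$ is representable and quasi-finite.
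\end{proof}

\begin{rem}
That $R$ is local was used only for the appeal to (H) in Lemma~\ref{lem:cover}. With the version of (H) for henselian pairs \cite[App.~B]{HR14}, the same proof works over any adic noetherian ring. Theorem~\ref{thm:main} does not require this.
\end{rem}

\section{Algebraicity of the Hilbert stack}\label{sec:alg}
It remains to deduce Theorem~\ref{thm:main}. The arguments are those of \cite[\S\S4--5]{HR14} and \cite[\S2]{HR15}, and we give them for completeness. In the next two lemmas, $\pi\colon X\to S$ is as in Theorem~\ref{thm:main} and $S$ is an affine scheme.

\begin{lem}\label{lem:stab}
The points of $X$ with finite stabilizer form an open substack $X^0$ with quasi-finite diagonal, and $\HS{X^0/S}=\HS{X/S}$.
\end{lem}
\begin{proof}
A group of finite type over a field is finite if and only if its unit is an isolated point. So $X^0$ is the preimage, under the unit section, of the open locus where the inertia $I_{X/S}\to X$ is quasi-finite. The non-empty geometric fibers of the diagonal of $X^0$ are isomorphic to stabilizers, hence finite.

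Let $Z\to X\times_S T$ be an object of $\HS{X/S}$. Let $z$ be a point of $Z$ with values in an algebraically closed field $k$, and let $x$ be its image. By representability, the stabilizer $G_z$ is a closed subgroup of the affine group $G_x$. It is also proper, as $Z\to T$ is separated, so it is finite. The set $G_x(k)/G_z(k)$ injects into the set of $k$-points of the fiber of $Z$ over $x$, which is finite. Hence $G_x$ is finite, and $Z\to X$ factors through $X^0$.
\end{proof}

\begin{lem}\label{lem:diag}
Let $T$ be an affine $S$-scheme and let $Z_1,Z_2\in\HS{X/S}(T)$. Then the functor $\underline{\Isom}(Z_1,Z_2)$ is represented by a quasi-affine $T$-scheme.
\end{lem}
\begin{proof}
We use \cite[Thm.~D]{Hal14}: since $Z_1\to T$ is proper, flat and finitely presented, for every quasi-coherent sheaf $\mathcal{M}$ on $Z_1$ the functor
\[
H(\mathcal{M})\colon T'\mapsto\Hom(\mathcal{M}_{T'},\Orb_{Z_1\times_T T'})
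\]
is represented by an affine $T$-scheme.

The functor $\underline{\Hom}(Z_1,Z_2)$ of morphisms over $X\times_S T$ is the functor of sections of $V=Z_1\times_{X\times_S T}Z_2\to Z_1$. This morphism is quasi-affine, so $V$ is a quasi-compact open substack of $\spec_{Z_1}\mathcal{B}$ for a quasi-coherent algebra $\mathcal{B}$. Sections of $\spec_{Z_1}\mathcal{B}$ are the unital and multiplicative elements of $H(\mathcal{B})$. They form the equalizer of two morphisms $H(\mathcal{B})\rightrightarrows H(\Orb_{Z_1}\oplus(\mathcal{B}\otimes\mathcal{B}))$, which is an affine scheme $H$.

The locus in $Z_1\times_T H$ where the universal section misses $V$ is closed and constructible. So is its image in $H$, by properness and Chevalley's theorem. The complement of this image represents $\underline{\Hom}(Z_1,Z_2)$, which is therefore quasi-affine. In particular, all the functors $\underline{\Hom}(Z_i,Z_j)$ are separated. Thus $\underline{\Isom}(Z_1,Z_2)$, the locus of mutually inverse pairs, is a closed subscheme of $\underline{\Hom}(Z_1,Z_2)\times_T\underline{\Hom}(Z_2,Z_1)$.
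\end{proof}

We use Artin's criterion in the same way as \cite[\S5]{HR14}.

\begin{thm}[{Hall \cite[Thm.~A and \S9]{Hal17}}]\label{thm:hall}
Let $S$ be an affine scheme of finite type over $\mathbb{Z}$, and let $X$ be an algebraic stack of finite type over $S$ with quasi-finite and separated diagonal. Suppose that, for every complete noetherian local ring $(R,\fm)$ over $S$, the functor
\begin{equation}\label{eq:eff}
\HS{X/S}(R)\to\varprojlim_n\HS{X/S}(R/\fm^{n+1})
\end{equation}
is an equivalence. Then $\HS{X/S}$ is algebraic and locally of finite presentation over $S$.
\end{thm}

Since \cite[Thm.~9.1]{Hal17} is stated for separated $X$, we recall why that hypothesis is not needed here. Apart from \eqref{eq:eff}, the criterion \cite[Thm.~A]{Hal17} asks for a limit preserving, homogeneous \'etale stack whose automorphism, deformation and obstruction functors are coherent. The stack property is descent, and limit preservation follows from \cite[App.~B]{Ryd15}. Homogeneity and the deformation theory are treated in \cite[\S9]{Hal17} for arbitrary $X$. For an object $s\colon Z\to X_T=X\times_S T$ with structure map $f\colon Z\to T$, the functors that occur are
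\[
\Ext^i_{\Orb_Z}(L_{Z/X_T},f^*(-))\quad(i=0,1,2),\qquad
\Hom_{\Orb_Z}\bigl(s^*\mathcal{T}or_1^S(\Orb_X,\Orb_T),f^*(-)\bigr),
\]
the last one receiving the first of two successive obstructions. They are coherent by \cite[Thm.~C]{Hal14}, applied to the proper flat morphism $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formation of $\HS{X/S}$ commutes with base change on $S$, and the assertions are smooth-local on $S$. So we may assume that $S$ is affine. Lemma~\ref{lem:diag} shows that the diagonal is quasi-affine. By Lemma~\ref{lem:stab}, we may assume that $X$ has quasi-finite diagonal.

If $X'\subseteq X$ is open, then $\HS{X'/S}$ is an open substack of $\HS{X/S}$, because the families are proper. These substacks cover $\HS{X/S}$ as $X'$ runs through the quasi-compact open substacks. We may thus assume that $X$ is of finite presentation over $S$. By \cite[App.~B]{Ryd15}, it is then the base change of a finitely presented stack, with quasi-finite and separated diagonal, over a finitely generated ring. This reduces us to the situation of Theorem~\ref{thm:hall}.

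The functor \eqref{eq:eff} is fully faithful by Lemma~\ref{lem:diag}, since $V(R)=\varprojlim_n V(R/\fm^{n+1})$ for every $R$-scheme $V$. Now let $(Z_n)$ be an object of its target. By Theorem~\ref{thm:ex}, it comes from a proper $R$-stack $Z$ with a representable quasi-finite morphism to $X\times_S\spec R$. Each $Z_n$ is flat over $R/\fm^{n+1}$, so $Z$ is flat over $R$ along the closed fiber by the local criterion of flatness. The non-flat locus is closed and $Z$ is proper, so this locus is empty. Hence $Z\in\HS{X/S}(R)$, and \eqref{eq:eff} is an equivalence.
\end{proof}

\end{document}
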